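\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\TT{\mathbb T}
\newcommand\Sph{\mathbb S}
\newcommand\Ral{\RR_{\mathrm{alg}}}
\newcommand\Ical{\mathcal I}
\newcommand\Jcal{\mathcal J}
\newcommand\Rcal{\mathcal R}
\newcommand\Ecal{\mathcal E}
\newcommand\dd{\,\mathrm d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
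\DeclareMathOperator{\re}{Re}

\title{An optimal convex reduction for periods of Kontsevich--Zagier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viu-Sos proved that the rules of Kontsevich and Zagier turn a non-zero real period, given by an integral in $d$ variables, into the signed volume of a compact semi-algebraic set of dimension at most $d+1$. We show that this set can be taken to be the intersection of an algebraic ovaloid with its mirror image. It is then a convex body defined by two inequalities with integer coefficients. It can also be taken to be a convex body whose boundary is analytic outside one point. For reductions by these rules, the dimension, the number of inequalities and the number of singular points are optimal for every $d$.

We also determine when one ovaloid is enough. Every positive integral in $d$ variables reduces, after multiplication by $\pi^k$, to the volume of an algebraic ovaloid in $\RR^m$ if and only if $k+d+1\le m\le 2k+1$.
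\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The real \emph{periods} of Kontsevich and Zagier \cite{KZ} are the values of the absolutely convergent integrals
\begin{equation}\label{eq:int}
 \Ical(S,g)=\int_S g(x_1,\dots,x_d)\dd x_1\cdots\mathrm d x_d ,
\end{equation}
where the set $S\subset\RR^d$ and the function $g$ are semi-algebraic over the field $\Ral$ of real algebraic numbers. We call \eqref{eq:int} an \emph{integral in $d$ variables}. Rational integrands give the same numbers, possibly with one more variable. Introductions to the subject can be found in \cite{Fr,HMS}.

\subsection{Periods as volumes}
We write $\Ical\sim\Jcal$ when two integrals are related by the \emph{KZ-rules}: additivity, change of variables and the Stokes formula. The period conjecture of \cite{KZ} predicts that this happens whenever their values agree.

The \emph{semi-canonical reduction} of Viu-Sos \cite[Thm.~1.1]{VS} starts from an integral $\Ical$ of a rational function in $d$ variables, with value $p\neq0$. It produces a compact semi-algebraic set $K\subset\RR^m$, with $m\le d+1$, such that $\Ical\sim\sgn(p)\vol_m(K)$. This set is assembled from many pieces, out of which other pieces are cut. There is no control on its topology, its singularities or the number of inequalities defining it. We ask how simple $K$ can be made, and whether the bound $d+1$ can be lowered.

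\subsection{A convex reduction}
By an \emph{algebraic ovaloid} we mean a convex body
\[
 \Omega=\{x\in\RR^m\mid f(x)\le0\},\qquad f\in\ZZ[x_0,\dots,x_{m-1}],
\]
such that the Hessian of $f$ is positive definite on $\Omega$. Its boundary is the whole real zero set of $f$, is non-singular, and has positive curvature. We denote by $\Omega^*$ the image of $\Omega$ under $x_0\mapsto-x_0$.

\begin{thm}[\bf Convex reduction]\label{thm:main}
Let $\Ical$ be an integral in $d\ge1$ variables with value $p\ne0$. Then
\[
 \Ical\sim\sgn(p)\cdot\vol_{d+1}(K)
\]
for a semi-algebraic convex body $K\subset\RR^{d+1}$, which can be chosen of either of the following types.
\begin{enumerate}
 \item[(a)] $K=\Omega\cap\Omega^*$ for an algebraic ovaloid $\Omega$.
 \item[(b)] For a prescribed integer $r\ge2$, the boundary of $K$ is of class $C^r$, has positive curvature, and is analytic outside one point.
\end{enumerate}
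There is an algorithm which computes $K$ and the sequence of KZ-rules.
\end{thm}

One would like to lower the dimension, to drop the second inequality in (a), or to remove the singular point in (b). None of these is possible. Put
\[
 \Jcal_d=\int_{[0,1]^d}\Big(1+\prod_{i=1}^d\frac4{1+x_i^2}\Big)\dd x,
\]
an integral with value $1+\pi^d$.

\begin{thm}[\bf Optimality]\label{thm:opt}
Let $d\ge1$, and suppose that $\Jcal_d\sim\vol_m(K)$ for a semi-algebraic set $K\subset\RR^m$. Then:
\begin{enumerate}
 \item $m\ge d+1$;
 \item $K$ is not a compact domain with $C^\infty$ boundary;
 \item $K$ is not a convex body of the form $\{f\le0\}$ with $f$ a polynomial, even if $f$ is allowed to be singular.
\end{enumerate}
\end{thm}

The obstruction to using a single ovaloid disappears after multiplication by a power of $\pi$. The next theorem gives all the exponents and dimensions for which this happens.

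\begin{thm}[\bf Reduction to one ovaloid]\label{thm:one}
Let $d,m\ge1$ and $k\ge0$ be integers. The following are equivalent.
\begin{enumerate}
 \item[(i)] $k+d+1\le m\le 2k+1$.
 \item[(ii)] For every integral $\Ical$ in $d$ variables with positive value, there is an algebraic ovaloid $\Omega\subset\RR^m$ with $\pi^k\Ical\sim\vol_m(\Omega)$.
 \item[(iii)] For every such $\Ical$, there is a compact semi-algebraic domain $K\subset\RR^m$ with $C^\infty$ boundary and $\pi^k\Ical\sim\vol_m(K)$.
\end{enumerate}
In particular one can take $k=d$ and $m=2d+1$, and neither number can be lowered.
\end{thm}

\begin{cor}
Every positive real period is the volume of the intersection of two algebraic ovaloids. It is also the volume of one algebraic ovaloid divided by a power of $\pi$.
\end{cor}

\begin{rem}
The volume of a semi-algebraic set of finite measure in $\RR^{d+1}$ is an integral in $d$ variables. So Theorem~\ref{thm:main} replaces any such set of positive measure, bounded or not, by a convex body of the same dimension. In particular the \emph{degree} of a positive transcendental period, in the sense of Wan \cite{Wan}, is attained by a body of type (a).
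\end{rem}

\begin{rem}
The negative statements above concern reductions by KZ-rules, and as such they are unconditional. The corresponding statements about equality of numbers follow from the period conjecture. We do not prove them without it.
\end{rem}

The closest earlier result is that of Viu-Sos. Descriptions of periods by volumes of bounded sets were also given by Yoshinaga \cite{Yo} and by Huber and M\"uller-Stach \cite[Sec.~12.2]{HMS}. Like ours, they rest on the resolution of poles of Belkale and Brosnan \cite{BB}. Ayoub \cite{Ay} represents periods by algebraic functions holomorphic on a polydisc and integrated over the cube. We need this form with the number of variables unchanged and with a derivation by KZ-rules, so we prove it in Proposition~\ref{prop:cube}. An algorithm reaching Ayoub's form was asked for by Cresson and Viu-Sos \cite[Sec.~2.3]{CVS}.

In the opposite direction, Lairez, Mezzarobba and Safey El Din \cite{LMS}, and Ramesh and Weiss \cite{RW} in the convex case, compute volumes by viewing them as periods. The contrast between one oval and two goes back to the discussion of Newton's lemma on ovals by Huygens and Leibniz, see \cite[Sec.~1.1]{Fr}. In the plane it is known at the level of numbers: the area of a smooth oval over $\Ral$ is transcendental, by W\"ustholz's theorem on periods of closed paths \cite{HW}.

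The proofs have to overcome three difficulties.
\begin{itemize}
 \item A polynomial vanishing on a smooth semi-algebraic hypersurface also vanishes on its conjugate sheets. The Nash--Tognoli method \cite[Ch.~14]{BCR} removes unwanted sheets by a perturbation, which changes the volume. We instead push them away by adding an exact form, and then hide them by a volume-preserving change of coordinates.
 \item Polar coordinates lead to the exponent $k=d+1$. To reach $k=d$ we use a weighted Bergman kernel of half-integral exponent, whose primitives stay algebraic.
 \item The lower bounds need an invariant of the KZ-rules finer than the value. We obtain one from Deligne's weights. These are a standard tool for motivic periods \cite{Br}, and we check that they are compatible with the elementary rules.
\end{itemize}

Section~\ref{sec:nash} reduces any integral to one with an analytic integrand. Section~\ref{sec:alg} contains the main construction, and Section~\ref{sec:bodies} deduces the existence statements. Section~\ref{sec:weights} proves optimality. Examples and conclusions follow, and Appendix~\ref{sec:app} deals with effectivity.

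\medskip
\noindent\emph{Conventions.} All semi-algebraic objects are defined over $\Ral$. A function is \emph{Nash} on a compact set if it is semi-algebraic and analytic on a neighbourhood of it. The relation $\sim$ is equality in the abelian group generated by the integrals \eqref{eq:int}, for all $d\ge0$, modulo the following rules.
\begin{enumerate}
 \item[(R1)] Additivity in the domain and in the integrand, null sets being neglected.
 \item[(R2)] Change of variables by a semi-algebraic diffeomorphism of open sets.
 \item[(R3)] Let $C=\{(x,t)\mid x\in S,\ a(x)<t<b(x)\}$, with possibly infinite bounds. If $F$ is semi-algebraic on $C$, of class $C^1$ in $t$, and $\partial_tF$ is integrable, then
 \[\int_C\partial_tF\sim\int_S\big(F(x,b(x)^-)-F(x,a(x)^+)\big).\]
\end{enumerate}
The Stokes formula for a continuous semi-algebraic form on a compact semi-algebraic domain is (R3) applied to each term. The rules are compatible with products and with scalars in $\Ral$. Integrals over Nash manifolds are defined by cutting them into charts. As an integral, $\pi$ stands for $\int_\RR\mathrm dx/(1+x^2)$, which is equivalent to the area of the unit disc and to half the length of the unit circle.

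We write $\|\cdot\|$ for the Euclidean norm and $B^n$ for the closed unit ball. For $u\in\RR^n$ we put
\[
 |u|=u_1+\dots+u_n,\qquad \psi=1-|u|,\qquad \Delta=\Delta^n=\{u\mid u_i\ge0,\ \psi\ge0\}.
\]
Functions of $u$ are also regarded as functions of $\theta\in\RR^n$ through $u_i=\theta_i^2$. Thus $\psi=1-\|\theta\|^2$ on $B^n$.

\section{Resolution of poles and Nash integrands}\label{sec:nash}

\subsection{Models of an integral}

\begin{defn}
A \emph{model} of an integral $\Ical(S,g)$ in $d$ variables consists of a smooth quasi-projective $\Ral$-variety $U$ of pure dimension $d$, a regular $d$-form $\omega$ on $U$, and an oriented, relatively compact, open semi-algebraic set $\Sigma\subset U(\RR)$. It comes with an orientation-preserving Nash diffeomorphism, between dense open subsets of $\Sigma$ and of the interior of $S$, which identifies $\omega$ with $g\dd x_1\wedge\dots\wedge\mathrm dx_d$.
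\end{defn}

The following lemma is the resolution of poles of \cite{BB,VS}.

\begin{lem}\label{lem:model}
Every integral has a model. One can take $U$ open in a smooth projective variety $X$ carrying a simple normal crossing divisor $D$, in such a way that $X(\RR)\setminus D$ is oriented and $\Sigma$ is a union of its connected components.
\end{lem}

\begin{proof}
After removing a null set, $S$ is open and $g$ is Nash. On the Zariski closure in $\PP^{d+1}$ of the graph $t=g(x)$, consider the forms $\omega_0=\mathrm dx_1\wedge\dots\wedge\mathrm dx_d$ and $\omega=t\omega_0$. By Hironaka's theorem \cite{Hi} there is a resolution $X$ with a simple normal crossing divisor $D$ containing the exceptional locus, the preimage of the frontier of the graph, the divisor of $\omega_0$, and the divisor of $\omega$ on the components where $\omega\neq0$. Orient $X(\RR)\setminus D$ by $\omega_0$, and let $\Sigma$ be the part of it lying over the graph.

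At a point of $\overline\Sigma$, in coordinates adapted to $D$, the coefficient of $\omega$ is zero or a unit times a Laurent monomial. The set $\Sigma$ contains an orthant there, so absolute convergence forces the exponents to be non-negative. Take for $U$ the complement of the poles of $\omega$.
\end{proof}

\subsection{One Nash function on the cube}

\begin{propo}\label{prop:cube}
Every integral in $d\ge1$ variables is equivalent to $\int_{[0,1]^d}g$ with $g$ Nash on the closed cube. One can require either of the following:
\begin{enumerate}
 \item $g$ extends holomorphically to a prescribed bounded polydisc;
 \item $g$ is divisible by a prescribed power of $\prod_ix_i(1-x_i)$.
\end{enumerate}
\end{propo}

\begin{proof}
Take a model as in Lemma~\ref{lem:model}, and embed the compact Nash manifold $M=X(\RR)$ in a Euclidean space. Let $D_i$ be the components of $D$. Choose a semi-algebraic triangulation $h\colon L\to\overline\Sigma$ compatible with them \cite[Thm.~9.2.1]{BCR}. For a closed simplex $\tau$ of $L$, let $M_\tau$ be the intersection of $M$ with all the $D_i$ that contain $h(\tau)$. It is a compact Nash manifold, so it is a Nash retract of a neighbourhood \cite[Sec.~8.9]{BCR}.

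We claim that $h$ is a uniform limit of continuous maps $\phi$ which are Nash on each closed simplex $\tau$ and send it into $M_\tau$. Keep $h$ on the vertices, and suppose that $\phi$ has been built on $\partial\tau$. Let $t_0,\dots,t_q$ be the barycentric coordinates of $\tau$.

First extend $\phi|_{\partial\tau}$ to a vector-valued Nash map on $\tau$, treating the facets $t_j=0$ in turn. After subtracting what has already been extended, the datum on $t_j=0$ is divisible by $t_0\cdots t_{j-1}$. Extend the quotient by an affine retraction onto that facet, and multiply back. Next, any continuous function vanishing on $\partial\tau$ is a uniform limit of polynomial multiples of $t_0\cdots t_q$. Adding such a multiple, we bring the extension close to $h$. Finally compose with the retraction onto $M_\tau$, which does not change the boundary values. This proves the claim.

Orient the $d$-simplices by $h$. The boundary of their sum lies in $h^{-1}(D)$, which $\phi$ sends into $D$. So $\phi$ has a degree over each of the finitely many components of $M\setminus D$. If $\phi$ is close to $h$, its image lies in $U$ and these degrees are those of $h$, namely $1$ on $\Sigma$ and $0$ elsewhere. Cut $L$ into pieces on which $\phi$ is a diffeomorphism or has zero Jacobian. Then (R1) and (R2) give
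\[
 \int_\Sigma\omega\sim\sum_{\dim\tau=d}\int_\tau\phi^*\omega .
\]
Each simplex is the image of the cube under a polynomial map which is a diffeomorphism of the interiors. Pulling back and adding the integrands, we obtain $g$.

For (1), subdivide the cube. This replaces $g(x)$ by $\ell^{-d}\sum_jg((x+j)/\ell)$, with $j\in\{0,\dots,\ell-1\}^d$, and we take $\ell$ large. For (2), substitute in each variable the polynomial which fixes $0$ and $1$ and whose derivative is proportional to $x^N(1-x)^N$.
\end{proof}

\subsection{Two modifications of the integrand}
The first modification makes the integrand almost constant.

\begin{lem}\label{lem:flat}
Consider either $\Delta$ with the weight $\mu=\psi^{a_0-1}\prod_iu_i^{a_i-1}$, where $a_0,\dots,a_n\in\QQ_{>0}$, or $[0,1]^d$ with the weight $\mu=\prod_i(x_i(1-x_i))^N$. Let $y$ be a Nash function on this set, and let $\bar y\in\RR$ be its mean for $\mu$. For all $r$ and $\varepsilon>0$ there is a polynomial $q$ over $\QQ$ with
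\[
 \int q\mu\sim0\qquad\text{and}\qquad\|y+q-\bar y\|_{C^r}<\varepsilon .
\]
\end{lem}

\begin{proof}
Every polynomial $q_0$ over $\QQ$ satisfies $\int q_0\mu\sim\bar q_0\int\mu$ with $\bar q_0\in\QQ$. On the cube this is clear. On $\Delta$, the relation $\int\partial_i(\psi u_i\mu)\sim0$ reads $a_i\int\psi\mu\sim a_0\int u_i\mu$. Since $\psi+|u|=1$, it gives $\int u_i\mu\sim\frac{a_i}{a_0+\dots+a_n}\int\mu$. As $u_i\mu$ is a weight of the same type, we can iterate. Now approximate $y$ by $q_0$ in $C^r$, and put $q=\bar q_0-q_0$.
\end{proof}

The second modification removes the poles of the algebraic conjugates of the integrand.

\begin{lem}\label{lem:shear}
Let $H$ be a Nash function on a semi-algebraic convex body $C\subset\RR^n$, vanishing on $\partial C$. There is a Nash diffeomorphism $\sigma$ of $C$ such that $\widetilde H=H\circ\sigma^{-1}$ is integral over the ring $\QQ[x]$ and $\int_C\widetilde H\sim\int_CH$. If $H\ge0$, then also $\int_C\widetilde H^{1/2}\sim\int_CH^{1/2}$.
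\end{lem}

\begin{proof}
Let $F\ne0$ be a polynomial over $\QQ$ with $F(x,H(x))=0$. Choose a small $v\in\QQ^n$ such that the leading form of $F$ does not vanish at $(v,1)$. The map $\sigma(x)=x-H(x)v$ is $C^1$-close to the identity and fixes $\partial C$, so it is a diffeomorphism of $C$. We have $F(x+\widetilde Hv,\widetilde H)=0$, and this equation in $\widetilde H$ has a non-zero constant leading coefficient. The Jacobian of $\sigma$ is $1-\partial_vH$. Hence, for $a=1$ or $a=1/2$,
\[
 \int_C\widetilde H^a\sim\int_CH^a-\frac1{a+1}\int_C\partial_v(H^{a+1})\sim\int_CH^a.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:simplex}
Every integral in $d\ge1$ variables is equivalent to $\int_{\Delta^d}\psi z\dd u$, where $z$ is Nash on $\Delta^d$ and $\psi z$ is integral over $\QQ[u]$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:cube}(2) and Lemma~\ref{lem:shear}. The cube is tiled by the $d!$ images of $\Delta^d$ under the map $x_i=u_1+\dots+u_i$ followed by a permutation of the coordinates. These maps send the face $\psi=0$ into the boundary of the cube. Add the pulled-back integrands.
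\end{proof}

\subsection{Powers of \texorpdfstring{$\pi$}{pi} and integrals over balls}

\begin{propo}\label{prop:ball}
Let $\Ical$ be an integral in $d\ge1$ variables, and let $n=2d$ or $n=2d+1$. Then $\pi^{n-d}\Ical\sim\int_{B^n}y\sqrt\psi$ for a Nash function $y$ on $B^n$.
\end{propo}

\begin{proof}
Let $\zeta$ be the coordinate on $\CC^d=\RR^{2d}$. For $n=2d+1$, take $z$ as in Corollary~\ref{cor:simplex} and put $y=2z(\zeta_1\bar\zeta_1,\dots,\zeta_d\bar\zeta_d)$. The assertion follows from the area of a half-disc and from polar coordinates in each $\zeta_j$.

For $n=2d$ we derive by KZ-rules the classical reproducing formula for a weighted Bergman kernel, see \cite[Sec.~7.1]{Ru}. The rules are applied to real and imaginary parts. By Proposition~\ref{prop:cube}(1) and a dilation, $\Ical\sim\int_Cg(a)\dd a$, where $C=[0,\frac1{2d}]^d$ and $g$ is algebraic and holomorphic on the ball of radius $2$ in $\CC^d$. Put $\nu=d+\frac32$ and $\alpha=\sum a_j\bar\zeta_j$, which has modulus at most $\frac12$ on $C\times B^n$. For $0\le s\le1$ let
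\[
 F_s(a,\zeta)=g\big(\zeta+(1-s)a\big)\,(1-s\alpha)^{-\nu}.
\]
The vector field $V=\sum a_j\partial_{\zeta_j}-\alpha\sum\bar\zeta_j\partial_{\bar\zeta_j}$ has divergence $-(d+1)\alpha$ and satisfies $V\psi=-\alpha\psi$. Therefore
\[
 \operatorname{div}\big(F_s\sqrt\psi\,V\big)=\sqrt\psi\,(VF_s-\nu\alpha F_s)=-\sqrt\psi\,\partial_sF_s .
\]
Since $\sqrt\psi$ vanishes on $\partial B^n$, the rule (R3) gives
\begin{equation}\label{eq:homotopy}
 \int_{C\times B^n}F_0\sqrt\psi\sim\int_{C\times B^n}F_1\sqrt\psi .
\end{equation}

On the left, divided differences give $F_0=g(a)+\sum\zeta_jh_j$, with $h_j$ algebraic and holomorphic. The terms $\zeta_jh_j\sqrt\psi=-\frac23\partial_{\bar\zeta_j}(h_j\psi^{3/2})$ contribute nothing. So the left side is equivalent to $\Ical\cdot\int_{B^n}\sqrt\psi\sim c\,\pi^d\Ical$, where $c=\int_{\Delta^d}\sqrt\psi\dd u$ reduces by (R3) to a positive rational number.

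On the right, integrate in $a_1,\dots,a_d$ successively. Since $\nu$ is not an integer, all the primitives are algebraic, and (R3) applies each time. The resulting function
\[
 \mathcal K(\bar\zeta)=\int_C(1-\alpha)^{-\nu}\dd a
\]
is thus algebraic, and it is analytic near $B^n$. Take $y=c^{-1}\re\big(g(\zeta)\mathcal K(\bar\zeta)\big)$.
\end{proof}

\section{From Nash functions to algebraic ovaloids}\label{sec:alg}

Fix $n\ge1$, and write $B=B^n$ and $\Pi=\theta_1\cdots\theta_n$. This section proves the following result.

\begin{propo}\label{prop:alg}
There is $\varepsilon_n>0$ with the following property. Let $y,z$ be Nash functions on $\Delta$ with $\|y-1\|_{C^2},\|z\|_{C^2}<\varepsilon_n$, such that $\psi y$ and $\psi z$ are integral over $\QQ[u]$. Then there is an algebraic ovaloid $\Omega\subset\RR^{n+1}$ with
\[
 \vol_{n+1}(\Omega\cap\Omega^*)\sim2\int_B\big(y\sqrt\psi-\psi\,|\Pi z|\big)\dd\theta .
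\]
If $z=0$, then $\Omega=\Omega^*$.
\end{propo}

For a function $w$ of $u$, put
\[
 \chi_w(t,\theta)=(t-\Pi\psi z)^2-\psi w^2 .
\]
When $w=1$ and $z=0$, this is the equation of the unit sphere. We choose $\varepsilon_n<1/4$ so small that $\chi_y$ has positive definite Hessian on $[-2,2]\times B$. Given $y$ and $z$, fix a rational $\delta>0$ such that both are Nash, and $y>0$, on $\Delta_2=(1+\delta)\Delta$.

\subsection{Separation of the conjugates}
Let $A$ be the integral closure of $\QQ[u]$ in the field $\QQ(u,y,z)$, and let $\ell$ be the degree of this field over $\QQ(u)$. The ring $A$ contains $\psi y$ and $\psi z$. Its elements are Nash on $\Delta_2$, because rings of analytic germs are integrally closed.

For $u\in\Delta_2$, the fibre of the finite map $(\operatorname{Spec}A)(\CC)\to\CC^n$ has $\ell$ points, counted with multiplicity. We denote the values of $a\in A$ at these points by $a_1(u),\dots,a_\ell(u)$, where $a_1(u)=a(u)$. No continuous numbering of the other points is implied. Polynomial expressions over $\QQ$ that are symmetric in the $\ell$ points are polynomials in traces, so they belong to $\QQ[u]$. It follows that the $a_j$ are bounded on $\Delta_2$, and that expressions symmetric in the points $j\ge2$ are Nash.

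The first point defines a holomorphic section of the finite map near $\Delta_2$. A normal variety is analytically irreducible at each point, so the image of this section is open. Thus the first point has multiplicity one and stays away from the others. This is the argument of Artin and Mazur, see \cite[Thm.~8.4.4]{BCR}.

\begin{lem}\label{lem:Y}
There is $Y\in A$ such that $Y_1>0$ and $\re Y_j<0$ for all $j\ge2$, everywhere on $\Delta_2$.
\end{lem}

\begin{proof}
Over a given point $u$, interpolation gives an element of $A\otimes\RR$ equal to $1$ at the first point and to $-1$ at the others. It satisfies the required inequalities near $u$. Combine finitely many such elements by a partition of unity. The result is a finite combination of elements of $A$ with continuous coefficients, and we approximate these by polynomials over $\QQ$.
\end{proof}

We put $P(\eta)=\prod_j(\eta-Y_j)\in\QQ[u][\eta]$.

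\subsection{Adapted coordinates}
We next look for coordinates in which $Y$ becomes rational along the face $\psi=0$.

\begin{lem}\label{lem:lambda}
There are an integer $N$ and a polynomial $\lambda\in\QQ[v_1,\dots,v_n]$ such that:
\begin{enumerate}
 \item $\lambda>0$, $\ \lambda+\sum v_i\partial_i\lambda>0$ and $|v|\lambda<1+\delta$ on $\Delta$;
 \item on a fixed neighbourhood of $\{|v|\le\frac12\}$ in $\Delta$, the function $\lambda$ is as $C^3$-close as we wish to $1/(1-|v|)$;
 \item if $v\in\Delta$ and $u=\lambda(v)v$ satisfies $|u|=1$, then $Y(u)=(1-|v|)^N/|v|^N$.
\end{enumerate}
\end{lem}

\begin{proof}
If $N$ exceeds the degrees of the coefficients of $P$, then
\[
 \varphi(v)=\prod_{j=1}^\ell\Big((1-|v|)^N-|v|^N\,Y_j\big(v/|v|\big)\Big)
\]
is a polynomial over $\QQ$, congruent to $1$ modulo the linear form $|v|$. On $\Delta\setminus\{0\}$ the factors with $j\ge2$ have positive real part. So the zero set of $\varphi$ in $\Delta$ is
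\[
 \Gamma=\big\{v\mid (1-|v|)/|v|=Y(v/|v|)^{1/N}\big\},
\]
and $\varphi$ vanishes there to first order. The hypersurface $\Gamma$ meets each ray once. It tends smoothly to $\{|v|=\frac12\}$ as $N\to\infty$.

Choose a smooth function of $|v|$ which satisfies (1) and equals $1/(1-|v|)$ near $\{|v|\le\frac12\}$. For large $N$, a small perturbation $\lambda_0$ of it equals $1/|v|$ on $\Gamma$. The polynomial $(1-\varphi)/|v|$ also equals $1/|v|$ on $\Gamma$. Hence
\[
 \lambda_0=(1-\varphi)/|v|+b\varphi
\]
with $b$ smooth on $\Delta$. Define $\lambda$ by replacing $b$ with a close polynomial approximation over $\QQ$. Then (1) and (2) hold. The function $|v|\lambda$ increases along rays and equals $1$ on $\Gamma$, which gives (3).
\end{proof}

The map $v\mapsto u=\lambda(v)v$ is a Nash diffeomorphism of $\Delta$ onto a compact set $\Delta_1$ with $\Delta\subset\Delta_1\subset\Delta_2$. Let $\Rcal$ be the ring of rational functions of $v$ over $\QQ$ without poles on $\Delta$. We regard its elements as functions of $u\in\Delta_1$. This ring contains $\QQ[u]$. It is stable under the Euler operator
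\[
 \Ecal=\sum\theta_i\partial_{\theta_i}=2\sum u_i\partial_{u_i}=\frac{2\lambda}{\lambda+\sum v_i\partial_i\lambda}\sum v_i\partial_{v_i}.
\]
By Lemma~\ref{lem:lambda}(3), the positive function
\[
 \widehat Y=\frac{(1-|v|)^N+\psi^2}{|v|^N+\psi^2}\in\Rcal
\]
agrees with $Y$ where $\psi=0$. Here and below $\psi$ still means $1-|u|$.

\begin{lem}\label{lem:Psi}
For a suitable $\lambda$, there is a volume-preserving Nash open embedding
\[
 \Psi\colon\RR^{n+1}\to\RR^{n+1},\qquad x=(x_0,\dots,x_n)\mapsto(t,\theta),
\]
which commutes with the reflection of the first coordinate and has the following properties.
\begin{enumerate}
 \item Its image contains $[-2,2]\times B$, and $\chi_y\circ\Psi$ has positive definite Hessian on the preimage of this cylinder.
 \item On its image, $u\in\Delta_1$. On the part of the image where $\psi\ge0$, the coordinate $t$ is bounded.
 \item The functions $v_1,\dots,v_n$, $t^2$ and $t\Pi$ pull back to elements of $\QQ(x)$.
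\end{enumerate}
\end{lem}

\begin{proof}
For $\xi\in\RR^n$ put
\[
 v_i=\frac{\xi_i^2}{1+\|\xi\|^2},\qquad\kappa=\frac{\lambda(v)}{1+\|\xi\|^2},\qquad\theta=\beta(\xi)=\sqrt\kappa\,\xi .
\]
Then $\theta_i^2=\lambda(v)v_i$. By Lemma~\ref{lem:lambda}, the radial map $\beta$ is an open embedding, its image contains $B$, and $\beta^{-1}$ is $C^3$-close to the identity on $B$. Its Jacobian is $J=\kappa^{n/2}J_0$, where $J_0=1+\xi\cdot\nabla\kappa/(2\kappa)$ is rational in the $\xi_i^2$.

For a large integer $R$ put $\rho=(1+x_0^2/R^2)^{1/2}$. Let $\Psi$ be the composite of
\[
 x\mapsto(\xi_0,\xi)=(x_0/\rho,\ \rho^3x_1,\ x_2,\dots,x_n)\qquad\text{and}\qquad(\xi_0,\xi)\mapsto\big(\xi_0/J(\xi),\ \beta(\xi)\big).
\]
Both maps have Jacobian $1$, and the image of the first is the slab $|\xi_0|<R$. This gives (2). The inverse of $\Psi$ is as $C^2$-close to the identity on $[-2,2]\times B$ as we wish, which gives (1). Finally, the squares $\xi_i^2$ and the product $\xi_0\xi_1\cdots\xi_n$ are rational in $x$. Since $t^2=\xi_0^2/(\kappa^nJ_0^2)$ and $t\Pi=\xi_0\cdots\xi_n/J_0$, we get (3).
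\end{proof}

From now on $\lambda$ and $\Psi$ are fixed.

\subsection{Moving the conjugates by an exact form}

\begin{lem}\label{lem:push}
Let $C_1>0$. There is a Nash function $w$, arbitrarily $C^2$-close to $y$ on $\Delta_1$, such that
\[
 \int_Bw\sqrt\psi\sim\int_By\sqrt\psi .
\]
Moreover $\psi^{n+1}w=W_1$ for some $W\in\Rcal\otimes_{\QQ[u]}A$ with $\re W_j>C_1$ on $\Delta_1$ for all $j\ge2$.
\end{lem}

\begin{proof}
Choose two closed discs centred on the real axis. The first lies in the open right half-plane and contains in its interior all values of $Y$ and $\widehat Y$ on $\Delta_1$. The second lies in the open left half-plane and contains in its interior all values of the $Y_j$ with $j\ge2$. By Runge's theorem, there is a sequence of polynomials $E_0\in\QQ[\eta]$ tending uniformly to $0$ on the first disc and to $1$ on the second. All limits below are taken along this sequence.

Write $E_0'=P^nQ+\varrho$ in $\QQ[u][\eta]$, with $\deg_\eta\varrho<n\ell$. Hermite's formula gives
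\[
 \varrho(\eta)=\frac1{2\pi i}\oint\frac{E_0'(s)}{P(s)^n}\,\frac{P(s)^n-P(\eta)^n}{s-\eta}\dd s,
\]
where the contour consists of two fixed circles inside the discs enclosing the roots of $P$. So the coefficients of $\varrho$ tend to $0$ on $\Delta_1$ with all their derivatives. Define
\[
 E(\eta)=\int_{\widehat Y}^\eta P^nQ=E_0(\eta)-E_0(\widehat Y)-\int_{\widehat Y}^\eta\varrho\ \in\Rcal[\eta],
\]
and let $E^\circ\in\Rcal[\eta]$ be obtained by applying $\Ecal$ to the coefficients of $E$.

The first expression for $E$ shows that $E(Y)$ is divisible by $(Y-\widehat Y)^{n+1}$, hence by $\psi^{n+1}$, as a Nash function. It also gives $E'(Y)=0$, so that $\Ecal(E(Y))=E^\circ(Y)$. The second expression shows that $E(Y)\to0$ with all derivatives. It also shows that $E(Y_j)\to1$ and $E^\circ(Y_j)\to0$ uniformly for $j\ge2$.

Put $e=n+(n-1)|u|$, so that $e\ge1$. For a positive integer $C$ let
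\[
 W=\psi^n\cdot(\psi y)+C\big(eE(Y)+\psi E^\circ(Y)\big),\qquad w=\psi^{-n-1}W_1 .
\]
Fix $C$ with $C/2>C_1+\sup|\psi^n(\psi y)_j|$, the supremum being over $\Delta_1$ and all $j$. Far enough in the sequence, $\re W_j>C_1$ for $j\ge2$. By the divisibility above, $w$ is Nash and tends to $y$ with all derivatives. Since $\Ecal\psi=-2|u|$, we have
\[
 (w-y)\sqrt\psi=C\operatorname{div}\big(\psi^{\frac12-n}E(Y)\,\theta\big).
\]
The vector field on the right is $\psi^{3/2}$ times a Nash field, so it vanishes on $\partial B$. The rule (R3) concludes the proof.
\end{proof}

\subsection{The equation of the ovaloid}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Put $Z=\psi z\in A$. There is a constant $C_1$ such that, on the image of $\Psi$,
\begin{equation}\label{eq:bound}
 \big|\re\big(\psi^{n+\frac12}(t-\Pi Z_j)\big)\big|\le C_1\qquad\text{for all }j .
\end{equation}
Indeed, $\psi$, $\Pi$ and the $Z_j$ are bounded there. Where $\psi\ge0$ the coordinate $t$ is bounded too, and where $\psi<0$ the term in $t$ is purely imaginary.

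Take $w$ and $W$ from Lemma~\ref{lem:push}. We choose $w$ so close to $y$ that $w>0$ on $\Delta_1$, that $|w-1|<1/4$ on $\Delta$, and that Lemma~\ref{lem:Psi}(1) holds for $\chi_w$. Consider
\[
 F=\psi^{-2n-1}\prod_{j=1}^\ell\Big(\psi^{2n+1}(t-\Pi Z_j)^2-W_j^2\Big).
\]
The product is symmetric in the $\ell$ points, and $\Pi^2=u_1\cdots u_n$. So it lies in $\Rcal[t^2,t\Pi]$, and $F\circ\Psi\in\QQ(x)$ by Lemma~\ref{lem:Psi}(3).

The factor with $j=1$ is $\psi^{2n+1}\chi_w$. The product of the other factors is a real analytic function. It has no zero on the image of $\Psi$, by \eqref{eq:bound} and the inequalities $\re W_j>C_1$. Thus $F\circ\Psi$ is analytic on $\RR^{n+1}$, and equals $\chi_w\circ\Psi$ times a function without zeros. Coprime polynomials remain coprime as analytic germs, so the reduced denominator of $F\circ\Psi$ has no real zero. Its numerator $f_0$, suitably signed, therefore satisfies
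\[
 \chi_w\circ\Psi=b\,f_0,\qquad\text{with $b$ positive and analytic on }\RR^{n+1}.
\]

We have $\chi_w>0$ where $\psi<0$. Hence
\[
 \Omega:=\{f_0\le0\}=\Psi^{-1}\big\{(t,\theta)\mid\theta\in B,\ |t-\Pi\psi z|\le w\sqrt\psi\big\}.
\]
This set is compact and connected, with non-empty interior, and $\chi_w\circ\Psi$ has positive definite Hessian on it. It is thus locally convex, and so convex by the Tietze--Nakajima theorem. Approximate $b$ in $C^2(\Omega)$ by $q^2+\varepsilon$, with $q\in\QQ[x]$ and $\varepsilon\in\QQ_{>0}$. A positive integer multiple of $(q^2+\varepsilon)f_0$ then exhibits $\Omega$ as an algebraic ovaloid.

Since $\Psi$ commutes with the reflection, $\Omega=\Omega^*$ when $z=0$. In general,
\[
 \Psi(\Omega\cap\Omega^*)=\big\{(t,\theta)\mid\theta\in B,\ |t|\le w\sqrt\psi-\psi|\Pi z|\big\},
\]
and the bound on $|t|$ is non-negative on $B$. The formula for the volume follows from (R2), (R3) and Lemma~\ref{lem:push}.
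\end{proof}

\section{Construction of the convex bodies}\label{sec:bodies}

Replacing $\Ical$ by $-\Ical$ if necessary, we assume that its value is positive. It is enough to reach a positive rational multiple of the required volume, since we can then rescale the coordinate $x_0$.

\subsection{Two ovaloids}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $n=d$. Choose $c\in\QQ_{>0}$ such that
\[
 \Jcal=\int_{B^d}\sqrt\psi-c\,\Ical
\]
has value strictly between $0$ and $\varepsilon_d\int_\Delta\psi$. By (R1), $\Jcal$ is an integral in $d$ variables. Write $\Jcal\sim\int_\Delta\psi z$ as in Corollary~\ref{cor:simplex}. The mean of $z$ for the weight $\psi$ lies in $(0,\varepsilon_d)$. By Lemma~\ref{lem:flat} we may assume that $z>0$ and $\|z\|_{C^2}<\varepsilon_d$.

The substitution $u_i=\theta_i^2$ on each orthant gives $\int_{B^d}\psi|\Pi z|\dd\theta\sim\Jcal$. Proposition~\ref{prop:alg} with $y=1$ now yields $\vol_{d+1}(\Omega\cap\Omega^*)\sim2c\,\Ical$.
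\end{proof}

\subsection{One singular point}
\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $N=d+r+1$ and $\mu=\prod_i(x_i(1-x_i))^N$. Choose $c\in\QQ_{>0}$ so that $c\,\Ical-\vol(B^{d+1})$ has a small value. By Proposition~\ref{prop:cube}(2) and Lemma~\ref{lem:flat},
\[
 c\,\Ical-\vol(B^{d+1})\sim\int_{[0,1]^d}g\mu,
\]
where $g$ is Nash and $\|g\|_{C^r}$ is as small as we wish.

Identify the open cube with $\RR^d$ by $2x_i-1=s_i/\sqrt{1+s_i^2}$. Then identify $\RR^d$ with the sphere $\Sph^d$ minus a point $o$ by stereographic projection. The last integral becomes $\int_{\Sph^d}G$, where
\[
 G=\text{const}\cdot(1+\|s\|^2)^d\prod_i(1+s_i^2)^{-N-\frac32}\,g(x(s))
\]
is Nash outside $o$. Since $\prod(1+s_i^2)\ge1+\|s\|^2$, the derivatives of $G$ in $s$ of order at most $r$ are $O\big(\|g\|_{C^r}(1+\|s\|^2)^{d-N}\big)$. In the chart $s/\|s\|^2$ at $o$, each differentiation costs at most a factor $O(\|s\|^2)$. So $G$ extends by $0$ to a $C^r$ function on $\Sph^d$, and $\|G\|_{C^r}=O(\|g\|_{C^r})$ with a constant depending only on $d$ and $r$.

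Let $K$ be the star-shaped body with radial function $(1+(d+1)G)^{1/(d+1)}$. Its boundary is $C^r$-close to the unit sphere, so $K$ is of type (b). In polar coordinates, $\vol(K)\sim\vol(B^{d+1})+\int_{\Sph^d}G\sim c\,\Ical$.
\end{proof}

\subsection{One ovaloid}
\begin{proof}[Proof of Theorem~\ref{thm:one}, (i)$\Rightarrow$(ii)]
Put $n=m-1$ and $j=k-\lceil n/2\rceil$. Condition (i) says that $j\ge0$ and $d+j\le\lfloor n/2\rfloor$. After taking a product with unit intervals, $\pi^j\Ical$ is thus an integral in $\lfloor n/2\rfloor$ variables. Proposition~\ref{prop:ball} gives
\[
 \pi^k\Ical\sim\int_{B^n}y\sqrt\psi,\qquad y\text{ Nash on }B^n .
\]

Choose $c\in\QQ$ with $y+c>0$, and apply Lemma~\ref{lem:shear} to $H=\psi(y+c)^2$. We get $\widetilde H=\psi\tilde y^2$ with $\tilde y$ positive and Nash. The function $\psi\tilde y$ is a square root of $\psi\widetilde H$. So it is integral over $\QQ[\theta]$, and hence over $\QQ[u]$.

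Replace $y$ by the average of $\tilde y-c$ under all sign changes of the $\theta_i$. The displayed equivalence is preserved. Now $y$ is even in each variable, so it is a Nash function of $u\in\Delta$, and $\psi y$ is integral over $\QQ[u]$. By Lemma~\ref{lem:flat}, with the weight $\psi^{1/2}\prod u_i^{-1/2}$, we can make $y$ as $C^2$-close as we wish to its mean, which is positive. Apply Proposition~\ref{prop:alg}, with $z=0$, to a suitable rational multiple of $y$.
\end{proof}

\section{Weights and optimality}\label{sec:weights}

\subsection{An invariant of the KZ-rules}
We use the following facts from Deligne's theory \cite{De}, see also \cite{PS}. Let $U$ be a complex variety and $D$ a closed subvariety. Then $H^d(U,D;\CC)$ carries a functorial mixed Hodge structure with weights in $[0,2d]$. If $U$ is smooth and $D$ is empty, the weights are at least $d$. Deligne's splitting $\bigoplus I^{a,b}$ is compatible with morphisms and tensor products \cite[Sec.~3.1]{PS}. We write $\gamma_w$ for the component of a class $\gamma$ in $\bigoplus_{a+b=w}I^{a,b}$.

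Let $(U,\omega,\Sigma)$ be a model of an integral $\Ical$ in $d$ variables. Let $D\subset U$ be a closed subvariety of dimension less than $d$ containing $\overline\Sigma\setminus\Sigma$. On complex points, we have classes $[\omega]\in H^d(U,D;\CC)$ and $[\Sigma]\in H_d(U,D;\ZZ)$. Define
\[
 \Phi(\Ical)=\sum_w\big\langle[\omega]_w,[\Sigma]\big\rangle\,T^w\in\CC[T].
\]

\begin{propo}\label{prop:Phi}
The polynomial $\Phi(\Ical)$ depends only on the class of $\Ical$ under the KZ-rules. It is additive and multiplicative, and has degree at most $2d$. Moreover $\Phi(1)=1$ and $\Phi(\pi)=\pi T^2$.
\end{propo}

\begin{proof}
Suppose that a morphism $(U',D')\to(U,D)$ pulls $\omega$ back to $\omega'$, and maps $\Sigma'$ onto $\Sigma$ by an orientation-preserving diffeomorphism up to null sets. Then it sends $[\Sigma']$ to $[\Sigma]$, and both sets of data give the same polynomial by functoriality. In particular we may enlarge $D$.

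Consider finitely many models $U_i$ of integrals with the same domain $S$. Up to a null set, $S$ embeds diagonally in $\prod U_i$. Let $U'$ be a resolution of its Zariski closure. Since the resolution is proper, $S$ lifts up to a null set to a relatively compact set $\Sigma'\subset U'(\RR)$. After enlarging the $D_i$, the projections to the $U_i$ are morphisms of the above kind. For two models of the same integral, the two pulled-back forms agree on the Zariski dense set $\Sigma'$, hence everywhere. So $\Phi$ is independent of the model. The same argument with three models gives additivity in the integrand.

Disjoint unions of models give additivity in the domain. For (R2) we may assume that the Jacobian has constant sign. A model of one side is then a model of the other, after changing the signs of both $\omega$ and $\Sigma$ if necessary. The K\"unneth formula gives multiplicativity. The group $H^1(\mathbb A^1,\{0,1\})$ has weight $0$ and $H^1(\PP^1\setminus\{\pm i\})$ has weight $2$. Hence $\Phi(\int_0^1\mathrm dx)=1$ and $\Phi(\pi)=\pi T^2$.

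It remains to check (R3). By cell decomposition and additivity, we may assume that $\partial_tF$ is either zero or continuous and of constant sign. In the second case let $g(x)=F(x,b(x)^-)-F(x,a(x)^+)$. The substitution $s=(F(x,t)-F(x,a(x)^+))/g(x)$ turns the left side of (R3) into $\int_Sg\cdot\int_0^1\mathrm ds$. This has the same invariant as the right side.
\end{proof}

\subsection{The invariant of a volume}

\begin{propo}\label{prop:obs}
Let $K\subset\RR^m$ be a semi-algebraic set of finite volume, and put $\Phi_K=\Phi(\vol_m(K))$.
\begin{enumerate}
 \item The degree of $\Phi_K$ is at most $2m-2$.
 \item If $K$ is a compact domain with $C^\infty$ boundary, then $T^{m-1}$ divides $\Phi_K$.
 \item If $m\ge2$ and $K=\{f\le0\}$ is a convex body, with $f$ a polynomial, then $T$ divides $\Phi_K$.
\end{enumerate}
\end{propo}

\begin{proof}
Put $n=m-1$.

(1) By (R3), $\vol_m(K)$ is equivalent to an integral in $n$ variables.

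(2) We have $\vol_m(K)\sim\int_{\partial K}x_0\dd x_1\wedge\dots\wedge\mathrm dx_n$. The boundary is semi-algebraic and $C^\infty$, hence Nash \cite[Sec.~8.1]{BCR}. By the argument of Artin and Mazur, it lifts to the smooth locus $U$ of the normalization of its Zariski closure. This gives a model in which $\Sigma$ is compact, so that we can take $D=\emptyset$. The weights of $H^n(U)$ are at least $n$.

(3) We may assume that $0$ is interior to $K$. Let $\rho>0$ be the radial function of $K$ on $\Sph^n$, and let $Q$ be the affine quadric whose real points form $\Sph^n$. Let $Z\subset Q\times\mathbb A^1$ be the Zariski closure of the graph $\Sigma=\{(\theta,s)\mid s=\rho(\theta)\}$. Then $\vol_m(K)\sim\int_\Sigma\omega$, where $\omega$ is $s^m/m$ times the volume form of the sphere.

The function $f(s\theta)$ changes sign across $\Sigma$ at generic points, so it vanishes to odd order along each component of $Z$. It therefore changes sign at every real point of $Z$ over a generic $\theta$. At such a point $s\theta\in\partial K$. Thus
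\begin{equation}\label{eq:real}
 \text{over a generic $\theta$, every real point of $Z$ with $s>0$ belongs to $\Sigma$.}
\end{equation}

Choose a proper birational map $Q'\to Q$, with $Q'$ smooth, and a simple normal crossing divisor $D'\subset Q'$, with two properties. First, $Q'\setminus D'$ is an open subset of $Q$ over which $\rho$ is Nash, \eqref{eq:real} holds, and $Z$ is a finite \'etale cover $V$. Second, the unordered set of values of $s$ on the fibres extends to a morphism from $Q'$ to a symmetric power of $\PP^1$. Then choose a smooth variety $U$ containing $V$ as a dense open set, proper over $Z\times_QQ'$, such that $D=U\setminus V$ has simple normal crossings. This gives a model, whose domain $\Sigma\cap V$ we again call $\Sigma$.

We must show that $[\Sigma]$ pairs to zero with the weight $0$ part of $H^n(U,D)$. Let $D^{(a)}$ be the disjoint union of the $a$-fold intersections of components of $D$, with $D^{(0)}=U$. In the spectral sequence $H^b(D^{(a)})\Rightarrow H^{a+b}(U,D)$, weight $0$ occurs only for $b=0$. So the weight $0$ part is spanned by the iterated coboundaries of the points of $D^{(n)}$. Such a class evaluates on $\Sigma$, up to sign, as the intersection number in $V(\CC)$ of $\Sigma$ with a small coordinate $n$-torus around the point. This description by corners is standard; compare \cite{BD}.

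Fix such a torus. It lies over $\mathcal N\setminus D'$, where $\mathcal N$ is a small coordinate polydisc around a point $q\in Q'(\CC)$. If fewer than $n$ branches of $D'$ pass through $q$, the preimage of $\mathcal N\setminus D'$ has no $n$-th homology, and the intersection number is zero. Otherwise, let $\TT_0$ be a small coordinate torus around $q$. Our torus is homologous in $V(\CC)$ to a multiple of a connected component $\TT$ of the preimage of $\TT_0$. It suffices to prove that $\TT\cdot\Sigma=0$, and we may assume that $\TT$ meets $\Sigma$.

Then $q$ is real, and we use real coordinates there. Complex conjugation acts on $\TT_0$ as inversion. It acts in the same way on the covering torus $\TT$, if we take a real point as origin. So both tori have exactly $2^n$ real points. Since $\TT$ is connected and $\mathcal N$ is small, the second property of $Q'$ shows that $s$ is nearly constant on $\TT$. As $\rho$ is bounded above and away from $0$, we get $s>0$ at all real points of $\TT$. By \eqref{eq:real} these points lie in the graph $\Sigma$. They therefore map injectively, hence bijectively, to the real points of $\TT_0$.

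The covering preserves local intersection signs, so $\TT\cdot\Sigma=\TT_0\cdot\Sph^n$, computed in $Q(\CC)$. The torus $\TT_0$ bounds in $\mathcal N$, hence in $Q(\CC)$, and $\Sph^n$ is a cycle. So this number is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt} and end of the proof of Theorem~\ref{thm:one}]
The substitutions $x\mapsto-x$ and $x\mapsto1/x$ give $\Jcal_d\sim1+\pi^d$. Hence
\[
 \Phi(\pi^k\Jcal_d)=\pi^kT^{2k}+\pi^{k+d}T^{2k+2d}.
\]
Suppose that $\pi^k\Jcal_d\sim\vol_m(K)$. Proposition~\ref{prop:obs}(1) gives $m\ge k+d+1$. If $K$ is a compact domain with $C^\infty$ boundary, part (2) gives $m\le2k+1$. This proves (iii)$\Rightarrow$(i) in Theorem~\ref{thm:one}, and (ii)$\Rightarrow$(iii) is clear.

For $k=0$ we have $m\ge d+1\ge2$ and $\Phi_K(0)=1$. Parts (2) and (3) then give the rest of Theorem~\ref{thm:opt}.
\end{proof}

\section{Some examples of convex reduction}

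\begin{ex}[Rational numbers]
The construction is visible in the plane when the integrand has no conjugates to remove. Put
\[
 h(x)=\frac{x^5(1-x^2)^4}{2(1+x^4)},\qquad\Omega=\big\{(x_0-h(x_1))^2+x_1^2\le1\big\}.
\]
One checks that $|h''|<1$ on $[-1,1]$, so the defining function has positive definite Hessian on $\Omega$. Its denominator has no real zero. As in Section~\ref{sec:alg}, it follows that $\Omega$ is an algebraic ovaloid. Its area is $\pi$, while
\[
 \vol_2(\Omega\cap\Omega^*)=\pi-2\int_{-1}^1|h|=\pi-\int_0^1\frac{u^2(1-u)^4}{1+u^2}\dd u=\frac{47}{15}.
\]
Rescaling $x_0$, we obtain every positive rational number.
\end{ex}

\begin{ex}[Powers of $\pi$ and zeta values]
In \cite{VS} the number $\pi^2$ is written as a volume in dimension $3$. Since $\Phi(\pi^d)=\pi^dT^{2d}$, the least dimension that the KZ-rules can reach from $\pi^d$ is exactly $d+1$.

The number $\zeta(3)=\int_{[0,1]^3}\mathrm dx/(1-x_1x_2x_3)$ is the volume of the intersection of two algebraic ovaloids in $\RR^4$. The number $\pi^3\zeta(3)$ is the volume of one algebraic ovaloid in $\RR^7$.
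\end{ex}

\section{Conclusions}

\subsection*{The period conjecture}
By Theorem~\ref{thm:main}, it is enough to prove the conjecture for two bodies of type (a) with the same dimension and the same volume. Indeed, two integrals with the same value can be given the same number of variables, and can be made positive by adding a common integer.

\subsection*{Globally convex equations}
Our polynomials are convex on the ovaloid and positive outside it. We have not shown that they can be taken convex on the whole space, as is required for the bodies of \cite{RW}. This would need control of their behaviour at infinity.

\subsection*{Complexity}
We give no bound on the degree of the ovaloids or on the running time. The reduction is still not canonical. As in \cite{VS}, it does not decide whether a period vanishes.

\appendix
\section{Effectivity of the reduction procedure}\label{sec:app}

For an integral with positive value, the construction of type (a) runs as follows.
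\begin{enumerate}
 \item Choose $c$ and form $\Jcal=\int_{B^d}\sqrt\psi-c\,\Ical$.
 \item Resolve the poles and rewrite $\Jcal$ as $\int_\Delta\psi z$ (Corollary~\ref{cor:simplex}).
 \item Make $z$ small and positive (Lemma~\ref{lem:flat}).
 \item Choose $Y$, $\lambda$, $\Psi$ and $w$, in this order (Lemmas~\ref{lem:Y}--\ref{lem:push}).
 \item Return the numerator of $F\circ\Psi$, suitably signed and multiplied by a positive polynomial.
\end{enumerate}
Several of these steps involve approximations. The following argument shows that all the choices can be made by an algorithm, for each of our reductions.

A derivation by KZ-rules is a finite list of semi-algebraic data over $\Ral$. Apart from absolute convergence, its validity is expressed by first-order conditions, which are decidable by Tarski's theorem. Absolute convergence is decidable as well. One computes the resolution in Lemma~\ref{lem:model}, as in \cite{VS}, and tests whether $\overline\Sigma$ meets the poles of $\omega$.

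The conditions defining an algebraic ovaloid are first-order. So are those of type (b), except for analyticity outside a point. Analyticity has a finite certificate, by the theorem of Artin and Mazur: an open semi-algebraic subset of a non-singular real algebraic set which projects diffeomorphically onto that part of the boundary.

We can therefore enumerate all signs, bodies, certificates and derivations, and test them one after another. By the results of Section~\ref{sec:bodies}, the search stops whenever $p\ne0$. This proves the last assertion of Theorem~\ref{thm:main}.

\end{document}
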